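\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cg}{{\mathcal G}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\expp}[1]{\mathrm{e}^{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[CB with proportional immigration]{A short proof that proportional
immigration changes the branching mechanism of a continuous state
branching process}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A continuous state branching process with branching mechanism $\psi^0$
feeds a second population through an immigration mechanism $\phi$, the
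second one feeds a third, and so on. Abraham and Delmas proved that the
total mass is a continuous state branching process with branching
mechanism $\psi^0-\phi$, provided this mechanism is conservative. We give
a short proof of their theorem, based on a bounded martingale indexed by
the number of mutations and on the convexity of the exponential. It needs
no moment assumption and no stochastic calculus. The same argument covers
the case where the total mass explodes, and shows that the Laplace
transforms of the partial sums converge geometrically.
\end{abstract}

\subjclass[2020]{60J80, 60G42, 60G55, 60J25.}

\maketitle

\section{Introduction}

Let $Y^0=(Y^0_t,t\geq 0)$ be a conservative continuous state branching
process (CB), seen as the size of a population which carries no mutation.
Its branching mechanism has the form
\begin{equation}
\label{eq:psi0}
\psi^0(\lambda)=\alpha^0\lambda+\beta\lambda^2+\int_{(0,\infty)}
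\left(\expp{-\lambda\ell}-1+\lambda\ell\ind_{\{\ell\leq 1\}}\right)\pi(d\ell),
\end{equation}
with $\alpha^0\in\R$, $\beta\geq 0$ and
$\int(1\wedge\ell^2)\,\pi(d\ell)<\infty$. Neutral mutations are described
by an immigration mechanism
\begin{equation}
\label{eq:phi}
\phi(\lambda)=\bar\alpha\lambda+\int_{(0,\infty)}
\left(1-\expp{-\lambda y}\right)\nu(dy),
\end{equation}
with $\bar\alpha\geq 0$ and $\int(1\wedge y)\,\nu(dy)<\infty$. The
individuals carrying $n+1$ mutations form a CB with immigration (CBI)
$Y^{n+1}$, which starts from $0$, branches according to $\psi^0$, and has
immigration rate $Y^n_t$ at time $t$. Abraham and Delmas
\cite[Theorem 3.3]{ad} proved that if $\psi=\psi^0-\phi$ is conservative,
then the total mass $X=\sum_{n\geq 0}Y^n$ is a CB with branching
mechanism $\psi$.

Their proof has four steps. They first show that the Laplace exponent of
a CB integrated against a finite measure solves a non-linear integral
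equation, and they establish a uniqueness result for it. They deduce a
chain of such equations for the partial sums $X^n=Y^0+\cdots+Y^n$. They
then pass to the limit in the chain. Since the limit could be infinite,
they bound it by a further induction, with an auxiliary measure at each
stage, before identifying it by uniqueness.

The proof given here never computes the law of $X^n$, and uses none of
these integral equations. Fix a measure $\mu$ with finite support in
$[0,T]$, and let $w$ be the corresponding Laplace exponent of a CB with
mechanism $\psi$. A Riemann sum shows that
\[
M_n=\exp\left(-\int X^n_r\,\mu(dr)-\int_0^T Y^n_r\,\phi(w(r))\,dr\right)
\]
is a martingale in $n$, whose mean is exactly the Laplace transform
expected for $X$. The inequality $\expp{-cy}\leq 1-c+c\,\expp{-y}$ then
shows that the error made by dropping the second integral decreases
geometrically. We never need to know that $X$ is finite, so the
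assumption that $\psi$ is conservative can be removed; see
Theorem~\ref{th:main}.

The passage between $\psi^0$ and $\psi$ has also been studied with other
tools. Abraham, Delmas and Voisin \cite{adv} go from $\psi$ to $\psi^0$
by pruning a critical or sub-critical L\'evy tree. Li \cite{li14} couples
CBs with different mechanisms through a system of stochastic equations.
In \cite{li19} he constructs processes with general state dependent
immigration as pathwise unique solutions of an equation driven by Poisson
measures on path space, and the change of mechanism appears there as
Example 1.2. These works give much finer information, but they assume
finite first moments, which \cite{ad} does not.

Several of our ingredients are borrowed. Proposition~\ref{prop:change} is
a case of the weighted occupation time formula, see \cite{iscoe,dynkin},
and it appears in the proof of \cite[Theorem 3.3]{ad} as the identity
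$\bar w_0=\bar w$. Proving such formulas by discretizing time is
standard, and is also done in \cite{ad}. Here the weights are chosen so
that the discrete identity is exact, which leaves no limit to identify.
Lemma~\ref{lem:exp} is \cite[Lemma 2.2]{ad}, and we include its proof.
The martingale $M$ is a multiplicative martingale in the spirit of Neveu
\cite{neveu}. The convexity step is a probabilistic form of the classical
argument for iterates of monotone concave operators, see Krasnosel'skii
\cite{kras}.

Section~\ref{sec:CB-CBI} defines CB and CBI and computes one Laplace
transform for each. Section~\ref{sec:state} introduces the martingale and
proves the theorem. In Section~\ref{sec:appli}, we read off from the
martingale the law of the mutant population given $Y^0$.

\section{Laplace transforms for CB and CBI}
\label{sec:CB-CBI}

The function $\psi=\psi^0-\phi$ is again of the form \eqref{eq:psi0},
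with $\pi+\nu$ in place of $\pi$ and
$\alpha^0-\bar\alpha-\int_{(0,1]}y\,\nu(dy)$ in place of $\alpha^0$. We
discard the trivial case $\phi=0$, in which $X=Y^0$. Thus $\phi$ is
continuous and positive on $(0,\infty)$. We write
$\pair{\eta}{f}=\int f(r)\,\eta(dr)$ and $\expp{-\infty}=0$.

\subsection{CB}
\label{sec:CB}

We start with the definition and the classical facts that go with it, see
\cite{silv,kw,grey}. For $\lambda>0$, let $u(\cdot,\lambda)$ be the
solution of
\begin{equation}
\label{eq:ode}
\partial_t u(t,\lambda)=-\psi(u(t,\lambda)),\qquad u(0,\lambda)=\lambda.
\end{equation}
It reaches neither $0$ nor $\infty$ in finite time, because convexity
gives $\psi(z)\leq\psi(1)z$ for $z\leq 1$ and $\psi(z)\geq\psi(1)z$ for
$z\geq 1$. As $\psi$ is smooth on $(0,\infty)$, the function $u$ is
positive and smooth on $[0,\infty)\times(0,\infty)$.

The CB with branching mechanism $\psi$ is the c\`adl\`ag Markov process
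$Z$ with values in $[0,\infty]$ such that
\begin{equation}
\label{eq:cb}
\E_{x,s}\left[\expp{-\lambda Z_{s+t}}\right]=\expp{-xu(t,\lambda)},
\qquad t\geq 0,\ \lambda>0.
\end{equation}
Under $\P_{x,s}$ the process starts from $x$ at time $s$, and we put
$Z_r=0$ for $r<s$. The mechanism is called conservative if $Z$ stays
finite when $x<\infty$. Its paths are then locally bounded. This happens
if and only if $\int_0^\varepsilon dz/|\psi(z)|=\infty$ for all
$\varepsilon>0$. As in \cite{ad}, \emph{$\psi^0$ is assumed to be
conservative throughout}.

Fix a measure
\[
\mu=\sum_{k=1}^K\lambda_k\delta_{t_k},\qquad
0\leq t_1<\cdots<t_K=T,\quad \lambda_1,\ldots,\lambda_K>0.
\]
Applying the Markov property and \eqref{eq:cb}, from the last time to the
first, we get
\begin{equation}
\label{eq:fdd}
\E_{x,s}\left[\expp{-\pair{\mu}{Z}}\right]=\expp{-xw(s)},
\qquad 0\leq s\leq T,
\end{equation}
where $w$ is computed backwards from $w(T)=\mu(\{T\})$ by
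\begin{equation}
\label{eq:rec}
w(r)=\mu(\{r\})+u(r'-r,w(r'))
\quad\text{if } 0\leq r<r'\leq T \text{ and } \mu((r,r'))=0.
\end{equation}
In particular, $w$ is continuous outside $\{t_1,\ldots,t_K\}$ and takes
its values in a compact subset of $(0,\infty)$. We denote by $u^0$,
$\P^0_{x,s}$ and $w^0$ the same objects for the mechanism $\psi^0$.

The next result says that replacing $\psi$ by $\psi^0$ in \eqref{eq:fdd}
is compensated by replacing $\mu$ by
\[
\bar\mu(dr)=\mu(dr)+\phi(w(r))\ind_{[0,T]}(r)\,dr.
\]

\begin{prop}
\label{prop:change}
For $x\in[0,\infty)$ and $s\in[0,T]$, we have
$\E^0_{x,s}\left[\expp{-\pair{\bar\mu}{Z}}\right]=\expp{-xw(s)}$.
\end{prop}

\begin{proof}
The case $s=T$ is clear. Otherwise, take a subdivision
$s=r_0<\cdots<r_m=T$ which contains every $t_k\geq s$. For $0\leq i<m$,
set $\Delta_i=r_{i+1}-r_i$ and
\[
p_i=u(\Delta_i,w(r_{i+1}))-u^0(\Delta_i,w(r_{i+1})).
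\]
Since $\psi^0-\psi=\phi$, equation \eqref{eq:ode} and Taylor's formula give
\begin{equation}
\label{eq:taylor}
p_i=\Delta_i\,\phi(w(r_{i+1}))+O(\Delta_i^2).
\end{equation}
As $w$ stays in a compact subset of $(0,\infty)$, the error term is
uniform, and all the $p_i$ are positive once the mesh is small enough.

By the choice of $p_i$, relation \eqref{eq:rec} can be written as
\[
w(r_i)=\mu(\{r_i\})+p_i+u^0(\Delta_i,w(r_{i+1})).
\]
This is the recursion \eqref{eq:rec} for the mechanism $\psi^0$ and the
measure $\mu+\sum_{i<m}p_i\delta_{r_i}$. Hence \eqref{eq:fdd}, applied to
this mechanism and this measure, gives
\[
\E^0_{x,s}\Big[\exp\Big(-\pair{\mu}{Z}-\sum_{i<m}p_iZ_{r_i}\Big)\Big]
=\expp{-xw(s)}.
\]
Let the mesh tend to $0$. Almost surely, $Z$ and $\phi\circ w$ are
bounded on $[s,T]$ and have at most countably many discontinuities. So,
by \eqref{eq:taylor}, the sum tends to $\int_s^T Z_r\,\phi(w(r))\,dr$.
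The exponential is at most $1$, and dominated convergence ends the proof.
\end{proof}

\subsection{CBI}
\label{sec:CBI}

We follow the Poisson construction of \cite[Section 2]{ad}. It starts
from the canonical decomposition of the infinitely divisible process $Z$.
Under $\P^0_{x,s}$, the process $(Z_t,t>s)$ is distributed as the sum of
a deterministic path $x\kappa_s$ and of the atoms of a Poisson point
measure with intensity $xQ_s(dZ)$. Here $Q_s$ is the canonical measure
shifted to time $s$, and all these paths are extended by $0$ on $[0,s]$.

Let $h\geq 0$ be locally integrable on $[0,\infty)$, and let
$\sum_{i\in I}\delta_{(s^i,Z^i)}$ be a Poisson point measure with
intensity
\[
h(s)\,ds\,\Big(\bar\alpha\,Q_s(dZ)
+\int_{(0,\infty)}\nu(dy)\,\P^0_{y,s}(dZ)\Big).
\]
The CBI started from $0$, with branching mechanism $\psi^0$ and
immigration $(h,\phi)$, is
\[
Y_t=\sum_{i\in I}Z^i_t+\bar\alpha\int_0^t h(s)\kappa_s(t)\,ds,
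\qquad t\geq 0.
\]

\begin{lem}
\label{lem:exp}
Let $\eta$ be a finite measure on $[0,T]$, and define $v$ on $[0,T]$ by
$\E^0_{y,s}[\expp{-\pair{\eta}{Z}}]=\expp{-yv(s)}$, $y\geq 0$. Then
\begin{equation}
\label{eq:exp}
\E\left[\expp{-\pair{\eta}{Y}}\right]
=\exp\Big(-\int_0^T h(s)\,\phi(v(s))\,ds\Big).
\end{equation}
\end{lem}

\begin{proof}
We use the exponential formula for Poisson point measures twice. For the
canonical decomposition, it gives
$\pair{\eta}{\kappa_s}+Q_s[1-\expp{-\pair{\eta}{Z}}]=v(s)$ whenever
$\eta(\{s\})=0$, hence for almost every $s$. For $Y$, it then gives
\[
-\log\E\left[\expp{-\pair{\eta}{Y}}\right]
=\int_0^T h(s)\Big(\bar\alpha v(s)
+\int_{(0,\infty)}\big(1-\expp{-yv(s)}\big)\,\nu(dy)\Big)\,ds.
\qedhere
\]
\end{proof}

For $\eta(dr)=\varepsilon\,dr$, we have $v(s)\leq v(0)$, and $v(0)\to 0$
as $\varepsilon\to 0$ because $\psi^0$ is conservative. So \eqref{eq:exp}
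shows that $Y$ is a.s.\ locally integrable, and can serve in turn as an
immigration rate.

\begin{rem}
The path $\kappa_s$ vanishes unless $\beta=0$ and
$\int_{(0,1]}\ell\,\pi(d\ell)<\infty$. It is left implicit in \cite{ad},
but it has to be counted for \eqref{eq:exp}, which is Lemma 2.2 there, to
hold in that case. We display it as in \cite[Section 3]{li19}. From now
on, the CBI is used only through \eqref{eq:exp}.
\end{rem}

\section{Proportional immigration}
\label{sec:state}

Let $x\in[0,\infty)$ and let $Y^0$ have law $\P^0_{x,0}$. Conditionally on
$\cg_n=\sigma(Y^0,\ldots,Y^n)$, let $Y^{n+1}$ be the CBI started from $0$
with branching mechanism $\psi^0$ and immigration $(Y^n,\phi)$. Put
$X^n=\sum_{k=0}^nY^k$ and $X=\sum_{k\geq 0}Y^k$, so that
$X_t\in[0,\infty]$.

\subsection{Martingale formula}

With $\mu$ and $w$ as in Section~\ref{sec:CB}, set
\[
R_n=\int_0^T Y^n_r\,\phi(w(r))\,dr
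\qquad\text{and}\qquad
M_n=\expp{-\pair{\mu}{X^n}-R_n}.
\]

\begin{lem}
\label{lem:mart}
The sequence $(M_n,n\geq 0)$ is a $(\cg_n)$-martingale with mean
$\expp{-xw(0)}$.
\end{lem}

\begin{proof}
We have $M_0=\expp{-\pair{\bar\mu}{Y^0}}$ and
$M_{n+1}=\expp{-\pair{\mu}{X^n}}\expp{-\pair{\bar\mu}{Y^{n+1}}}$.
Proposition~\ref{prop:change} gives $\E[M_0]=\expp{-xw(0)}$. It also says
that $v=w$ when $\eta=\bar\mu$ in Lemma~\ref{lem:exp}, so that
$\E[\expp{-\pair{\bar\mu}{Y^{n+1}}}\,|\,\cg_n]=\expp{-R_n}$.
\end{proof}

\subsection{Law of the total mass process}

\begin{theo}
\label{th:main}
The process $X$ is a CB with branching mechanism $\psi=\psi^0-\phi$
started from $x$.
\end{theo}

\begin{rem}
As in \cite{ad}, this means that $X$ has the finite-dimensional marginals
of that CB. When $\psi$ is conservative, the statement is
\cite[Theorem 3.3]{ad}. It also applies to $\psi^0(\lambda)=\lambda^2$
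and $\phi(\lambda)=\sqrt{\lambda}$, for instance, where each $Y^n_t$ is
finite but $\P(X_t=\infty)>0$ for $x,t>0$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Set $a_n=\E[\expp{-\pair{\mu}{X^n}}]$ and $a=\expp{-xw(0)}$. Since
$R_n\geq 0$, Lemma~\ref{lem:mart} gives $a=\E[M_n]\leq a_n$.

Both $w$ and $w^0$ stay in a compact subset of $(0,\infty)$, so there is
$c\in(0,1)$ such that $\phi(w^0)\geq c\,\phi(w)$ on $[0,T]$. Apply
Lemma~\ref{lem:exp} with $\eta=\mu$, for which $v=w^0$, and then use the
convexity of the exponential:
\[
\E\left[\expp{-\pair{\mu}{Y^{n+1}}}\,\Big|\,\cg_n\right]
=\exp\Big(-\int_0^T Y^n_r\,\phi(w^0(r))\,dr\Big)
\leq\expp{-cR_n}\leq 1-c+c\,\expp{-R_n}.
\]
Multiplying by $\expp{-\pair{\mu}{X^n}}$ and taking expectations, we get
\[
a_{n+1}\leq(1-c)a_n+c\,\E[M_n]=(1-c)a_n+ca.
\]
Therefore
\begin{equation}
\label{eq:rate}
0\leq a_n-a\leq(1-c)^n.
\end{equation}
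Since $X^n$ increases to $X$, dominated convergence and \eqref{eq:fdd} give
\[
\E\left[\expp{-\pair{\mu}{X}}\right]=a
=\E_{x,0}\left[\expp{-\pair{\mu}{Z}}\right].
\]
This holds for every finite set of times and all positive weights. By the
Stone--Weierstrass theorem on $[0,\infty]^K$, these quantities determine
the finite-dimensional marginals.
\end{proof}

\section{Application: law of the mutants given the initial process}
\label{sec:appli}

The martingale also determines the joint law of $Y^0$ and $X$, which is
the subject of \cite[Section 5]{ad}.

\begin{cor}
With $\mu$ and $w$ as in Section~\ref{sec:CB}, we have a.s.
\[
\E\left[\expp{-\pair{\mu}{X-Y^0}}\,\Big|\,Y^0\right]
=\exp\Big(-\int_0^T Y^0_r\,\phi(w(r))\,dr\Big).
\]
\end{cor}

\begin{proof}
The variable $\expp{-\pair{\mu}{X^n}}-M_n$ is non-negative, and its mean
tends to $0$ by \eqref{eq:rate}. Hence $M_n$ converges to
$\expp{-\pair{\mu}{X}}$ in $L^1$, and
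$\E[\expp{-\pair{\mu}{X}}\,|\,Y^0]=M_0$. It remains to divide by
$\expp{-\pair{\mu}{Y^0}}$, which is positive.
\end{proof}

When $\psi$ is conservative, the right-hand side is \eqref{eq:exp} written
for the mechanism $\psi$. Given $Y^0$, the mutant population thus has the
marginals of a CBI with branching mechanism $\psi$ and immigration
$(Y^0,\phi)$. Under first moment assumptions, descriptions of this kind
appear in \cite{adv} and \cite{li14}.

\end{document}
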